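# Near-Linear Amortised Analysis of Kinetic Heaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that the *kinetic heap* is efficient. This data structure keeps continuously changing keys in a binary heap and swaps a parent with its child whenever their keys cross. If any two of $n$ trajectories cross at most $s$ times, for a constant $s$, we show that it performs $O(n\log^{7s+9}n)$ swaps. Insertions and deletions cost one further logarithmic factor. Near-linear bounds were previously known only for straight lines without updates, and the best bound for line segments was about $n^{3/2}$. We also show that the exponent of the logarithm must grow with $s$: for every $c$ there is an $s$ for which $\Omega(n\log^c n)$ swaps can occur.

**Keywords:** kinetic data structures · heaps · amortised analysis · Davenport–Schinzel sequences · random sampling

## 1 Introduction

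*Kinetic data structures* were introduced by Basch, Guibas and Hershberger [1] to maintain attributes of moving objects (see [9] for a survey). Their most basic task is to maintain the maximum of $n$ continuously changing keys. The natural solution is the *kinetic heap*: store the keys in a binary heap, and swap a child with its parent at the moment it overtakes the parent. Each key takes part in at most three parent–child comparisons at any time, and each swap is processed in logarithmic time.

The difficulty lies in counting the swaps. A kinetic data structure is *efficient* if its worst-case number of events exceeds the worst-case number of changes of the attribute by only a small, say polylogarithmic, factor. The contents of a subtree of the heap depend on the entire past motion, so the usual bounds on upper envelopes do not apply directly. Apart from straight lines without updates, the efficiency of the kinetic heap has been open since its first analysis in 1997 [2].

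In this paper, we settle the question for all trajectories with a bounded number of pairwise crossings, including polynomials of bounded degree. Our technical contributions are as follows. (i) We cut the life of each key into polylogarithmically many *pieces*, each confined to a subtree, so that only polylogarithmically many pieces can reach a given node at any time. (ii) We bound how often the order among the keys confined to a subtree changes substantially. (iii) We show that, in the absence of such changes, a piece explores only polylogarithmically many branches of the heap. (iv) We give a recursive construction of motions that cause many swaps.

These yield two results, which Table 1 compares with the literature.

1. *Kinetic heaps are efficient.* The amortised number of swaps per key is polylogarithmic, also in the presence of insertions and deletions (Theorem 1 and Corollary 1). The bound is deterministic and holds for the unmodified data structure.
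2. *No fixed power of the logarithm suffices.* The exponent in Theorem 1 cannot be replaced by a constant independent of $s$ (Theorem 2).

| Trajectories | Previously known | This paper |
|---|---|---|
| lines, no updates | $\Theta(n\log n)$ [2,7] | |
| line segments | $n^{3/2}\log^{O(1)}n$ [2] | $O(n\log^{17}n)$ |
| $s$ crossings, no updates | $O(n^2)$ | $O(n\log^{7s+9}n)$ |
| $s$ crossings, $n$ updates | $O(n^2)$ | $O(n\log^{7s+10}n)$ |
| lower bound | $\Omega(n\log n)$ [2] | $\Omega(n\log^c n)$ for any $c$ and $s\ge s(c)$ |

**Table 1.** Number of swaps in a kinetic heap.

**Related Work.** Basch, Guibas and Ramkumar [2] proved bounds of $O(n\log^2 n)$ and $\Omega(n\log n)$ for lines, and the bound for segments in Table 1. Da Fonseca and de Figueiredo [7] closed the gap for lines. These two works are the closest to ours. For general $s$, we know of no earlier improvement on the trivial quadratic bound.

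Other kinetic priority queues are easier to analyse. The *kinetic tournament* [1] processes a near-linear number of events, but a key may take part in logarithmically many comparisons at once. The *heater* [3] and the *hanger* [8] are randomised and have near-linear expected bounds; see [10] for a recent application of heaps and hangers. All three process $o(n\log^2 n)$ events for every fixed $s$, the latter two in expectation. Theorem 2 therefore separates them from the kinetic heap.

We use Szemerédi's bound on Davenport–Schinzel sequences [12] and the sampling technique of Clarkson and Shor [6]. The dyadic counting in Lemma 1 is similar in spirit to arguments for incidences between points and boxes [4,5]. Lemma 3 amortises with logarithms of set sizes, as Sleator and Tarjan do for splay trees [11], and combines them with a Kraft-type inequality.

**Structure.** Section 2 explains the approach informally and Section 3 fixes the model. Sections 4 and 5 develop the upper and the lower bound, and Section 6 concludes. All proofs are given in full in the Appendix.

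## 2 Overview of the Approach and Results

### 2.1 Introductory Example

In a heap with $n$ nodes, choose a path $v_0,\dots,v_k$ from the root, with $k=\Theta(\log n)$. At each of $v_1,\dots,v_k$ choose a side path of $k$ nodes. Call the other subtree of $v_0$ the *depot*. In decreasing order, the keys are those of $v_0$, the depot, $v_1$, the first side path, $v_2$, the second side path, and so on. All remaining keys are smaller and never move.

A key climbs from the depot to the root and then travels down to $v_k$. To let it pass from $v_i$ to $v_{i+1}$, the key at $v_{i+1}$ rises and overtakes it, after which the traveller falls to that key's former rank. At each $v_i$ with $i\ge1$, the traveller sinks through the side path and climbs back. This tour costs at least $2k^2$ swaps. We repeat it with every original key of the depot. Earlier travellers move up one node per tour and finally return to the depot.

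A traveller crosses a key of a side path at most four times. Two travellers cross at most seven times: each of them passes the depot keys three times, and they exchange places at most once further down. So $s=7$ already allows $\Omega(n\log^2 n)$ swaps.

### 2.2 Overview of the Proofs

*Upper Bound.* The key at a node follows the upper envelope of the keys in its subtree, where each new entry into the subtree counts as a new curve. Applying this observation level by level loses at least a constant factor per level, and hence a polynomial factor in total. We instead follow single keys through the heap.

Two keys that stay in a subtree and both visit its root must cross. They can therefore do so in at most $s$ disjoint time intervals, which leads to the decomposition into pieces. We charge each swap to the shorter of the two pieces involved.

It remains to bound the number of branches that a piece explores. Whenever it moves between two branches, it rises above all keys stored below their common ancestor. Thus any one of those keys can be above it in only a few of the branches. Unless the order among these keys changes substantially, their number must grow so quickly from fork to fork that only polylogarithmically many branches are possible. Substantial changes are rare, because a random sample detects them on its upper envelope.

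*Lower Bound.* We replace the side paths of the example by recursively built gadgets, and send each traveller through many of them. The travellers are regrouped between gadgets, so that any two meet only a bounded number of times.

## 3 Kinetic Heaps and Their Histories

**Preliminaries.** Logarithms are binary. The integer $s\ge1$ is fixed, and hidden constants may depend on it. Trees are rooted, with at most two children per node. Every node is an ancestor of itself, and $T_v$ denotes the subtree of $T$ rooted at $v$. From now on, *above* and *below* refer to the order of keys. A *dyadic interval* is a set $\{i2^j,\dots,(i+1)2^j-1\}$. Two dyadic intervals are nested or disjoint.

We need the following result [12]. Fix $r$, and consider a sequence over $k$ symbols with no two equal neighbours and no alternating subsequence $a,b,a,b,\dots$ of length $r+2$. Its length is $O(k\log^* k)$, and in particular $O(k\log 2k)$.

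**Histories.** We assume general position, that is, crossings and updates happen one at a time. The behaviour of the heap is then described by a discrete object.

**Definition 1.** An *$s$-history* on a tree $T$ has finitely many *elements*, each alive during an interval of integer times. At each time, the live elements are linearly ordered and occupy distinct nodes. We require:

- (H1) An element is above all elements at proper descendants of its node.
- (H2) An element alive at times $t$ and $t+1$ either keeps its node or *swaps* nodes with another such element at an adjacent node.
- (H3) Any two elements *cross* at most $s$ times. A crossing is a step from $t$ to $t+1$ in which both are alive and their order changes.

By (H1), every swap is a crossing. Consider a history with $n\ge2$ elements on a tree of height $h$. After removing steps in which nothing changes, $O(n^2)$ times remain. Repeating the last one, we may assume that the times are $0,\dots,2^L-1$, where $\log 2n\le L=O(\log n)$. We set
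$$\ell:=h+L+1 .$$

By (H2), the nodes that an element $e$ visits during an interval $I$ of its life form a connected subtree. We denote its root by $\operatorname{top}(e,I)$. Thus $e$ visits this node during $I$ and stays in its subtree throughout $I$.

## 4 Upper Bound on the Number of Swaps

### 4.1 Pieces and Anchors

Let $J$ be a dyadic interval within the life of $e$, with $|J|\ge2$. In at least one half of $J$, the element $e$ visits $\operatorname{top}(e,J)$. Fix one such half and call it *heavy* for $e$. The other half is *light* for $e$.

**Definition 2.** Partition the life of $e$ into maximal dyadic intervals and halve each of them recursively. Stop on reaching a single time, or on entering a light half for the $(s+1)$-st time along the current branch of the recursion. For each resulting interval $I$, the pair $(e,I)$ is a *piece*, and $\operatorname{top}(e,I)$ is its *anchor*.

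Let $M$ be the number of pieces, and let $K:=\ell^{2s+1}$.

**Lemma 1.** *(i) $M\le2n\ell^{s+2}$. (ii) For every dyadic interval $I$ and node $v$, at most $K$ pieces have interval $I$ and an anchor that is an ancestor of $v$.*

### 4.2 Hot Nodes

For a node $v$ and a dyadic interval $I$, let $R(v,I)$ be the set of elements that have a piece with anchor in $T_v$ and interval containing $I$. These elements are alive and in $T_v$ throughout $I$. An *upper set* of $R(v,I)$ at time $t$ consists of its $k$ highest elements at that time, for some $k$.

**Definition 3.** The pair $(v,I)$ is *hot* if there are upper sets $X$ and $X'$ of $R(v,I)$, at two times in $I$, such that
$$8\,|X\setminus X'|\cdot|X'\setminus X|>\max(|X|,|X'|).$$
Otherwise it is *cold*.

*Example 1.* If the highest element of $R(v,I)$ changes during $I$, then $(v,I)$ is hot. If the order on $R(v,I)$ is constant, all upper sets are nested and $(v,I)$ is cold.

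**Lemma 2.** *There are $O(\ell^4M)$ hot pairs.*

### 4.3 Tours

Let $p=(e,I)$ be a piece. A piece $(f,I')$ is a *partner* of $p$ if $I\subseteq I'$ and $e$ swaps with $f$ in a step whose two times lie in $I$. Let $A(p)$ be the set of those anchors of partners that have no other such anchor as a proper descendant. A *fork* of a set $B\subseteq A(p)$ is a node with two children whose subtrees both meet $B$.

**Lemma 3.** *Let $p=(e,I)$ and $B\subseteq A(p)$. If $(v,I)$ is cold for every fork $v$ of $B$, then $|B|\le3\ell^{2s}$.*

### 4.4 Efficiency Theorem

**Theorem 1 (Efficiency).** *An $s$-history with $n\ge2$ elements on a tree of height $h$ has $O\big(n(h+\log n)^{7s+9}\big)$ swaps. In particular, a kinetic heap on $n$ trajectories that pairwise cross at most $s$ times performs $O(n\log^{7s+9}n)$ swaps.*

For insertions and deletions in a heap of size at most $m$, we assume only that the height is $O(\log m)$ and that an update relocates $O(\log m)$ keys. The textbook procedures have both properties. A change of trajectory counts as a deletion followed by an insertion.

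**Corollary 1.** *Suppose that an initially empty kinetic heap undergoes $n$ updates and never holds more than $m\ge2$ keys. If any two trajectories cross at most $s$ times, it performs $O(n\log^{7s+10}m)$ swaps.*

Line segments are the case $s=1$. We have not optimised the exponents, and the improvement over [2] is an asymptotic one.

## 5 Lower Bound on the Number of Swaps

### 5.1 Gadgets

In this section every node is occupied and there are no updates. A *state* consists of a placement of the elements and an order satisfying (H1). A *move* transposes two elements that are adjacent in the order. If they are parent and child, they also swap. Otherwise neither of their nodes is an ancestor of the other. In both cases the result is again a state.

Every sequence of moves is the behaviour of a kinetic heap on continuous piecewise linear trajectories, with one crossing per move. To see this, interpolate the ranks linearly.

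**Definition 4.** An *$s$-gadget* with $P\ge1$ tokens and *gain* $\gamma$ consists of a tree, a state, and a sequence of moves called its *run*. Exactly $P$ elements are *tokens*, and their nodes form an ancestor-closed set. The other elements are *fixed*. We require:

- The run contains at least $\gamma P$ swaps, and any two elements cross at most $s$ times.
- Fixed elements never cross each other, and each ends at its initial node.

*Example 2.* A token at the root sinks below a single fixed child and rises again. This is a $2$-gadget with one token, height $1$ and gain $2$.

**Lemma 4 (Replication).** *Given an $s$-gadget with $P$ tokens, height $H$ and gain $\gamma$, and any $P'\ge P$, there is an $s$-gadget with $P'$ tokens, height at most $H+\log P'+1$ and gain $\gamma/4$.*

### 5.2 Pipelines

A *pipeline* over a gadget $G$ has a path $v_0,\dots,v_q$ from the root, occupied by tokens. Each $v_i$ has a child off the path, whose subtree is *station $i$*. Station $0$, the *depot*, holds only tokens. Stations $1,\dots,q$ are copies of $G$. *Zone $i$* consists of $v_i$ and station $i$. All elements of zone $i$ are above all elements of zone $i+1$. The following three *actions at station $i$* restore this arrangement when they finish.

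- *Lift.* A token of station $i$ rises to the top of zone $i$. It arrives at $v_i$, and the tokens on its way move down one node each. In particular, the former occupant of $v_i$ enters the station.
- *Shift* (for $i<q$). The occupant of $v_{i+1}$ rises past station $i$ and swaps with the occupant of $v_i$, which then sinks past station $i$. No other element changes its node.
- *Run* (for $i\ge1$). Without changing the placement, station $i$ is sorted into the initial order of $G$, with tokens identified by their current nodes. Then the run of $G$ is executed.

The sorting in a run transposes each pair on which the two orders disagree exactly once. Both orders satisfy (H1) and they agree on the fixed elements. So the sorting causes no swap and no crossing of fixed elements.

A *pass* begins by lifting a token that has not yet left the depot. This token is now *carried*. For $i=1,\dots,q$, we shift at station $i-1$, which brings the carried token to $v_i$. We may then *exchange* it by lifting a token of station $i$. The lifted token becomes the carried one, and the previous one is *parked* in station $i$. The initial tokens of stations $1,\dots,q$ also count as parked.

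At the end of the pass, the carried token becomes *returning*, and it keeps this status. The initial occupants of the path are returning as well. Each pass moves the returning tokens on the path up by one node, and the one at $v_0$ enters the depot. Runs take place between passes.

Two tokens *meet* at station $i\ge1$ if, before or after some action, both are in zone $i$ and neither is returning. At least one of them is then parked there.

**Lemma 5.** *Consider passes and runs in a pipeline over an $s$-gadget. Suppose that each token takes part in at most two runs per station, and that any two tokens meet at no more than $\mu$ stations. Then any two elements cross at most $(\mu+3)(2s+8)$ times. Fixed elements never cross each other and end at their initial nodes.*

### 5.3 Amplification Theorem

Let $d\ge1$ and $g\ge2$ be integers. A *slot* is an integer vector $\xi=(\xi_0,\dots,\xi_d)$ with $0\le\xi_j<g^{d+1-j}$. We regroup tokens by the permutation $\pi$ of the slots given by
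$$\pi(\xi)_j:=(\xi_j+\xi_{j+1})\bmod g^{d+1-j}\quad(j<d),\qquad \pi(\xi)_d:=\xi_d .$$

**Lemma 6.** *Let $\xi\ne\eta$ be slots and $\Delta(r):=\pi^r(\xi)_0-\pi^r(\eta)_0$. Among any $g$ consecutive integers $r$, at most $4d(d+1)$ satisfy $\Delta(r)\Delta(r+1)\le0$.*

**Lemma 7 (Amplification).** *Let $P=g^{d(d+1)/2}$ and $q=g^{d+2}$. Given an $s$-gadget with $P$ tokens, height $H$ and gain $\gamma$, there is an $s'$-gadget with at most $3qP$ tokens, height at most $H+q+\log(qP)+1$ and gain $g\gamma/3$. Here $s'\le Cd^2s$ for an absolute constant $C$.*

**Theorem 2 (Unbounded Exponent).** *For every $c$ there is an $s$ with the following property. For all large $n$, there are $n$ continuous trajectories that pairwise cross at most $s$ times, and an initial complete binary heap, on which the kinetic heap performs $\Omega(n\log^c n)$ swaps.*

The initial heap arises by inserting its keys in level order. The trajectories are piecewise linear, and we do not claim that they can be realised by polynomials of bounded degree.

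## 6 Conclusion

We have shown that the kinetic heap performs a near-linear number of swaps whenever the number of pairwise crossings is bounded, with or without updates. Our proofs place the optimal exponent of the logarithm between $\Omega(\log\log s)$ and $O(s)$. Its true growth remains open, as does the exact bound for line segments. It would also be interesting to know whether polynomial trajectories admit an exponent that is independent of the degree.

## A Proofs for the Upper Bound

### A.1 Pieces and Anchors

*Proof of Lemma 1.* (i) A life consists of at most $2\ell$ maximal dyadic intervals. Within one of them, a piece is determined by the set of recursion depths at which a light half was entered. This set has at most $s+1$ members, which leaves at most $(L+1)^{s+1}\le\ell^{s+1}$ possibilities.

(ii) If $|I|=1$, the anchors are the current nodes of the elements. They are distinct, so there are at most $h+1\le K$ such pieces.

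Let $|I|\ge2$, and let $(e,I)$ be a piece whose anchor is an ancestor of $v$. The recursion reached $I$ through exactly $s+1$ light halves
$$J_1\supsetneq\dots\supsetneq J_{s+1}=I.$$
Let $J_i'$ be the dyadic sibling of $J_i$, and put $u_i:=\operatorname{top}(e,J_i\cup J_i')$. Call the sequence of pairs $(J_i,u_i)$ the *signature* of the piece. Each $J_i$ contains $I$ and is thus determined by its length. Each $u_i$ is an ancestor of the anchor, and hence of $v$. So there are at most $\ell^s\cdot\ell^{s+1}=K$ signatures.

Suppose that distinct pieces $(e,I)$ and $(f,I)$ have the same signature. For each $i$, the interval $J_i'$ is heavy for both elements. Both stay in $T_{u_i}$ throughout $J_i'$, and both visit $u_i$ during $J_i'$. By (H1), each is above the other at some time of $J_i'$, so they cross within $J_i'$. The $s+1$ intervals $J_i'$ are pairwise disjoint, which contradicts (H3). ∎

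### A.2 Hot Nodes

*Proof of Lemma 2.* Let $M_v$ be the number of pieces with anchor in $T_v$. Then $\sum_vM_v\le\ell M$.

Fix a node $v$, a length $2^j$, and a power of two $w$ with $1\le w<2n$. We count the intervals $I$ of length $2^j$ for which $(v,I)$ is hot with witnesses satisfying
$$w/2<\max(|X|,|X'|)\le w.$$
Let $F$ be the set of pieces with anchor in $T_v$ and length at least $2^j$. A piece is *current* at the times of its interval. At every time in $I$, the current members of $F$ correspond exactly to the elements of $R(v,I)$, and we identify the two.

Sample each member of $F$ independently with probability $\rho:=1/(4w)$. For each time, list the highest current sampled piece, if there is one. Then merge equal neighbours in this list.

Consider an alternation of length $k\ge4$ between two pieces in the list. At its $k-2$ inner occurrences both pieces are current, so their elements cross at least $k-3$ times. Hence $k\le s+3$. By [12] and $\log 2M=O(\ell)$, the list has expected length $O(\ell\rho M_v)$.

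Now let $I$ be one of the intervals being counted, with witnesses $X$ and $X'$. For $z\in X\setminus X'$ and $z'\in X'\setminus X$, consider the event that $z$ and $z'$ are exactly the sampled members of $X\cup X'$. Its probability is at least
$$\rho^2(1-\rho)^{2w}\ge\frac{\rho^2}{2}=\frac1{32w^2}.$$
These events are disjoint, and by Definition 3 there are more than $w/16$ of them. In each of them, $z$ is the highest current sampled piece at one time of $I$, and $z'$ is at another. So with probability at least $1/(512w)$, the list gains an entry within $I$.

Distinct dyadic intervals of length $2^j$ are disjoint. The number being counted is therefore at most $512w\cdot O(\ell\rho M_v)=O(\ell M_v)$. Summing over at most $\ell$ values of $w$, at most $\ell$ values of $j$, and all $v$ gives $O(\ell^4M)$. ∎

### A.3 Tours

*Proof of Lemma 3.* Write $R(v)$ for $R(v,I)$. Note that $R(u)\subseteq R(v)$ whenever $u\in T_v$.

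For each $b\in B$, choose a partner with anchor $b$. Just before or just after their swap, $e$ occupies a child of the partner's node. Call this time $t_b\in I$, and let $X_b$ be the set of elements above $e$ at $t_b$. Then $e$ is in $T_b$ at time $t_b$, and $X_b\cap R(b)\ne\emptyset$.

*Step 1: Exposure.* Let $u$ be a node, $b_0\in B\cap T_u$ and $z\in X_{b_0}\cap R(u)$. Let $v$ be a fork of $B$ that is a proper ancestor of $u$, and let $c'$ be its child with $u\notin T_{c'}$. We say that $z$ is *exposed* at $v$ if $z\in X_b$ for some $b\in B\cap T_{c'}$. We claim that
$$z\text{ is exposed at no more than }s/2\text{ forks.}\tag{1}$$

Suppose that $z$ is exposed at $k$ forks. Counting $t_{b_0}$, we obtain $k+1$ times in $I$ at which $z$ is above $e$. At these times, $e$ lies in $k+1$ pairwise disjoint subtrees, namely $T_u$ and the $k$ subtrees $T_{c'}$. Every path between two of these subtrees contains a proper ancestor of $u$. So between any two consecutive such times, $e$ visits a proper ancestor of $u$. At that moment $e$ is above $z$, because $z$ stays in $T_u$. Thus $e$ and $z$ cross at least $2k$ times, which proves (1).

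*Step 2: Logarithmic weights.* For a fork $v$ of $B$ with children $c$ and $c'$, define
$$W(v):=\max_{b\in B\cap T_v}|X_b\cap R(v)|,$$
$$D(c):=\max_{b\in B\cap T_c}\Big|\big(X_b\cap R(c)\big)\setminus\bigcup_{b'\in B\cap T_{c'}}X_{b'}\Big|,$$
and define $D(c')$ symmetrically. We have $1\le W(v)\le n$.

Let $b$ and $b'$ attain $D(c)$ and $D(c')$. The sets $X:=X_b\cap R(v)$ and $X':=X_{b'}\cap R(v)$ are upper sets of $R(v)$ at times $t_b$ and $t_{b'}$. They satisfy $|X\setminus X'|\ge D(c)$ and $|X'\setminus X|\ge D(c')$. As $(v,I)$ is cold,
$$8D(c)D(c')\le W(v).\tag{2}$$
Put
$$x(v):=\log 2W(v),\qquad y(c):=\begin{cases}\min\{x(v),\ \log 4D(c)\}&\text{if }D(c)\ge1,\\ 1/\ell&\text{if }D(c)=0.\end{cases}$$
Then $1/\ell\le y(c)\le x(v)$ and $1\le x(v)\le\ell$. If $D(c),D(c')\ge1$, then (2) gives $y(c)+y(c')\le x(v)$. Otherwise $y(c)+y(c')\le x(v)+1/\ell$. In both cases the numbers
$$\kappa(c):=\frac{y(c)}{(1+1/\ell)\,x(v)}$$
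satisfy $\kappa(c)+\kappa(c')\le1$.

For $b\in B$, let $v_1,\dots,v_k$ be the forks of $B$ that are ancestors of $b$, in order from $b$ to the root. Let $c_i$ be the child of $v_i$ towards $b$. Give $b$ the weight $\prod_i\kappa(c_i)$. No member of $B$ is a proper ancestor of another, so induction over the forks shows that the weights sum to at most $1$. It remains to show that each weight is at least $1/(3\ell^{2s})$.

*Step 3: Bounded overlap.* Fix $b$. We claim that for every real $\theta$,
$$\big|\{\,i: y(c_i)<\theta\le x(v_i)\,\}\big|\le s.\tag{3}$$

Suppose that this set is not empty. Let $i_0$ be its least member, and put $u:=v_{i_0}$. Choose $b_0\in B\cap T_u$ attaining $W(u)$, and let $Z:=X_{b_0}\cap R(u)$. Then $2^\theta\le2|Z|$.

Let $i>i_0$ be another member of the set. Since $y(c_i)<\theta\le x(v_i)$, either $D(c_i)=0$ or $4D(c_i)<2^\theta$. In both cases $D(c_i)<|Z|/2$. On the other hand, $b_0\in B\cap T_{c_i}$ and $Z\subseteq X_{b_0}\cap R(c_i)$. By the definition of $D(c_i)$, more than half of the elements of $Z$ are therefore exposed at $v_i$.

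By (1), the elements of $Z$ have at most $s|Z|/2$ exposures in total. So there are fewer than $s$ such indices $i$, which proves (3).

*Step 4: Conclusion.* By (3),
$$\sum_{i=1}^k\ln\frac{x(v_i)}{y(c_i)}=\sum_{i=1}^k\int_{y(c_i)}^{x(v_i)}\frac{d\theta}{\theta}\le s\int_{1/\ell}^{\ell}\frac{d\theta}{\theta}=2s\ln\ell .$$
As $k\le\ell$, the weight of $b$ is at least $(1+1/\ell)^{-\ell}\,\ell^{-2s}\ge1/(3\ell^{2s})$. ∎

### A.4 Efficiency Theorem

*Proof of Theorem 1.* Consider a swap of $e$ and $f$ in the step from $t$ to $t+1$.

*Case.* A piece of $e$ or $f$ ends at $t$. There are at most $M$ such swaps.

*Case.* Each of the two elements has a piece containing both $t$ and $t+1$. The two intervals are nested, so one piece is a partner of the other. By (H3), each pair of pieces accounts for at most $s$ swaps.

We count the partners of a piece $p=(e,I)$. The interval of a partner is one of at most $\ell$ dyadic intervals containing $I$. Its anchor is an ancestor of a member of $A(p)$. By Lemma 1(ii), $p$ has at most $\ell K|A(p)|$ partners.

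Let $U(p)$ be the set of forks $v$ of $A(p)$ for which $(v,I)$ is hot. Classify each $b\in A(p)$ by its nearest ancestor in $U(p)$, together with the child of that ancestor towards $b$. Members without such an ancestor form one more class. There are at most $2|U(p)|+1$ classes. A fork of a class is a fork of $A(p)$, and by the choice of the nearest ancestor it is not in $U(p)$. Lemma 3 thus applies to every class, and
$$|A(p)|\le3\ell^{2s}\big(2|U(p)|+1\big).$$

If $v\in U(p)$, then $e$ visits both child subtrees of $v$ during $I$, so the anchor of $p$ is an ancestor of $v$. By Lemma 1(ii), each hot pair arises in this way from at most $K$ pieces. Lemma 2 now gives $\sum_p|U(p)|=O(K\ell^4M)$.

Altogether, the number of swaps is at most
$$M+s\ell K\sum_p|A(p)|=O\big(\ell^{2s+5}K^2M\big)=O\big(n\ell^{7s+9}\big).\qquad∎$$

*Proof of Corollary 1.* We may assume $m\le n$. Divide time into $\lceil n/m\rceil$ epochs of at most $m$ updates each. Treat an update as a single step, in which every relocated key ends its life and starts a new one as a new element.

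Elements that stem from different trajectories cross at most $s$ times. Elements that stem from the same trajectory are never alive together. Each epoch is therefore an $s$-history with $O(m\log m)$ elements on a tree of height $O(\log m)$. By Theorem 1, it has $O(m\log^{7s+10}m)$ swaps. Summing over the epochs gives the claim. ∎

## B Proofs for the Lower Bound

### B.1 Gadgets and Pipelines

*Proof of Lemma 4.* Assume $P'>P$. Put $k:=\lfloor(P'+1)/(P+1)\rfloor\ge1$ and $r:=P'-kP$. Then $r\ge\max(1,k-1)$. Take a balanced binary tree of $r$ tokens. It has $r+1\ge k$ vacant child positions, all at depth at most $\log P'+1$. Attach copies of the gadget at $k$ of them.

Place the $r$ new tokens highest in the order, consistently with (H1), and let each copy occupy an interval of the order. Execute the runs of the copies one after another. This gives at least $k\gamma P$ swaps, and
$$kP\ge\frac{P(P'+1)}{2(P+1)}\ge\frac{P'}{4}.\qquad∎$$

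*Proof of Lemma 5.* Lifts and shifts neither relocate a fixed element nor make two fixed elements cross. The claims about fixed elements thus follow from Definition 4.

Attribute each crossing to the station of the action in which it occurs. In a lift or shift, a pair crosses at most once, and only if it contains the lifted token or one of the two shifted tokens. At a given station, a token is lifted at most once, shifted down at most once and shifted up at most once. In a run, including its sorting, a pair crosses at most $s+1$ times. So a pair that contains a token crosses at most $6+2(s+1)=2s+8$ times per station.

A fixed element is crossed only at its own station. Consider a crossing of two tokens at a station $i\ge1$. An action at such a station involves at most one returning token.

*Case.* Neither token is returning. Then both are in zone $i$ just before the action, so they meet at station $i$. This covers at most $\mu$ stations.

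*Case.* One token $e$ is returning and the other, $f$, is not. Then the action is a shift that moves $e$ up to $v_i$, and $f$ is in zone $i$ just before it. Afterwards, $e$ takes part only in actions at stations with smaller numbers. The zone number of $f$ does not decrease before $f$ becomes returning. So this case covers at most one station for each choice of the returning token.

Including the depot, two tokens cross at no more than $\mu+3$ stations. ∎

### B.2 Amplification Theorem

*Proof of Lemma 6.* Over $g$ applications of $\pi$, the total amount added to coordinate $j<d$ is less than $g\cdot g^{d-j}$, which is its modulus. So each coordinate wraps around at most once. Hence at most $2d$ of the $g$ steps from $r$ to $r+1$ involve a wrap-around in one of the two orbits. The other steps form at most $2d+1$ stretches of consecutive steps.

Consider a stretch starting at $r_0$, and let $\delta:=\pi^{r_0}(\xi)-\pi^{r_0}(\eta)\ne0$. Throughout the stretch,
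$$\Delta(r_0+k)=\sum_{j=0}^d\binom kj\delta_j .$$
This is a non-zero polynomial in $k$ of degree at most $d$. If $\Delta(r)\Delta(r+1)\le0$, the corresponding closed unit interval contains a root, and each root lies in at most two such intervals. The total is therefore at most $2d+2d(2d+1)=4d(d+1)$. ∎

*Proof of Lemma 7.* Build a pipeline with $q$ copies of the gadget and a balanced depot of $qP$ tokens. It has $2qP+q+1\le3qP$ tokens, which occupy an ancestor-closed set. Its height is within the stated bound.

*The schedule.* Divide stations $1,\dots,q$ into *windows* $1,\dots,g$, each of $g^{d+1}$ consecutive stations. Within a window, number the stations from $0$, in increasing order. Label the parked tokens of a window bijectively by slots, so that the token with slot $\xi$ is in station number $\xi_0$. This is possible because exactly $P$ slots have a given first coordinate. A newly parked token inherits the slot of the token it replaces.

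There are $g$ rounds. In round $t$, window $w$ has *phase* $(t+w)\bmod3$. The round consists of one pass for each slot $\xi$, in order of non-increasing $\xi_0$. The pass for $\xi$

- exchanges at slot $\xi$ in every window of phase $0$,
- makes no exchange in a window of phase $1$, and
- exchanges at slot $\pi(\xi)$ in every window of phase $2$.

After each round we run all $q$ stations. The schedule uses $g\cdot g^{d+1}P=qP$ depot tokens. It contains at least $gq\gamma P$ swaps, which gives gain $g\gamma/3$. A token stays parked in a station for at most two runs. By Lemma 5, it remains to show that two tokens meet at $O(d^2)$ stations, with an absolute constant.

Two tokens meet at no more than two stations per window, since one of them must be parked where they meet. It therefore suffices to count windows.

*Blocks.* A *block* is the set of tokens initially parked in one window, or the set of tokens leaving the depot in one round. The tokens of a block move through the same windows in the same rounds. They do so in one of two ways.

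- A *fast* block hops from a window $w$ of phase $0$ to window $w+2$, which has phase $2$. Its slots change by $\pi$. In the next round its window has phase $0$, and it hops in the same way.
- A *slow* block hops from a window $w$ of phase $2$ to window $w+1$, which has phase $0$. Its slots change by $\pi^{-1}$. Two rounds later its window has phase $2$, and it hops in the same way.

We regard leaving the depot and leaving the last window as hops from and to imaginary windows outside $1,\dots,g$. Every block is then fast throughout or slow throughout.

*Case.* The two tokens belong to different blocks. In a given round, the non-returning tokens present in a window belong to two blocks: the one parked there at the start of the round, and the one arriving or passing through. In each of the three phases, one of these blocks is fast and the other is slow.

Consider the pairs $(w,t)$ such that a given block is present in window $w$ in round $t$. For a fast block, $w-2t$ varies by at most $2$ over these pairs. For a slow block, $2w-t$ varies by at most $2$. Since $3w=2(2w-t)-(w-2t)$, the two blocks are simultaneously present in at most three windows.

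*Case.* The two tokens $e$ and $f$ belong to the same block. They can meet only in windows in which the block is parked. Call a hop between two real windows *good* if one of the tokens has a strictly larger station number than the other both before and after the hop. The block makes at most $g$ hops. Its slots change by $\pi$ in every hop, or by $\pi^{-1}$ in every hop. By Lemma 6, at most $4d(d+1)$ hops between real windows are not good.

Consider a window that the block both enters and leaves by good hops. Say that $e$ has the larger station number. The pass that moves a token is indexed by its old slot in a fast block, and by its new slot in a slow block. So $e$ moves before $f$ in both hops. On entry, $e$ passes the station of $f$ before $f$ arrives, and $f$ parks before reaching the station of $e$. On exit, $e$ has left the window before $f$ starts to move. Hence they do not meet in this window.

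Allowing for the first and the last window of the block, they meet in at most $8d(d+1)+2$ windows. ∎

*Proof of Theorem 2.* Choose $k\ge1$ with $\sum_{j=1}^k1/(3j)\ge c$. Hidden constants may depend on $k$. Put $h:=\lfloor\log n\rfloor$ and $a:=\lfloor h/(2k)\rfloor$. For $j=1,\dots,k$, let
$$d_j:=3j-2,\qquad g_j:=\lfloor a^{1/(3j)}\rfloor,\qquad q_j:=g_j^{\,d_j+2}\le a,$$
$$P_j:=g_j^{\,d_j(d_j+1)/2}=\Theta\big(a^{3(j-1)/2+1/(3j)}\big).$$
The exponent of $a$ in $P_{j+1}$ exceeds that in $P_j$ by at least $4/3$. So for large $n$ we have $g_j\ge2$ for all $j$, and $3q_jP_j\le P_{j+1}$ for $j<k$.

Start with the gadget of Example 2. For $j=1,\dots,k$, apply Lemma 4 to obtain exactly $P_j$ tokens, and then apply Lemma 7 with $d_j$ and $g_j$. The result is an $s_k$-gadget $G$, where $s_k\le2\prod_jCd_j^2$ depends only on $k$. It has $P=a^{O(1)}$ tokens, height at most $ka+O(\log a)\le h-3$, and gain
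$$\gamma=\Omega(g_1\cdots g_k)=\Omega(a^c)=\Omega(\log^c n).$$

Embed a pipeline over $G$ with $q=1$ in the complete binary tree with $n$ nodes. Let $v_0$ be the root, let $v_1$ be its right child, and let the depot be the whole left subtree. The gadget fits under $v_1$ because all levels up to depth $h-1$ are full. The nodes used form an ancestor-closed set. The remaining nodes receive elements that are below all others, satisfy (H1), and never cross.

The depot holds at least $(n-1)/2$ tokens. Repeat the following $\lfloor(n-1)/(2P)\rfloor$ times: make $P$ passes that replace all tokens of station $1$, and then run that station. Each token takes part in at most one run. By Lemma 5 with $\mu=1$, any two elements cross at most $s:=4(2s_k+8)$ times. The number of swaps is at least
$$\gamma P\left\lfloor\frac{n-1}{2P}\right\rfloor=\Omega(n\log^c n).\qquad∎$$

In this construction, $\log s$ grows at most proportionally to $k\log k$, while the exponent reached is at least $\frac13\ln k$. This gives the bound $\Omega(\log\log s)$ stated in Section 6.
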